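\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,float}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Rone}{R^{\mathrm{one}}}
\newcommand{\Rind}{R^{\mathrm{ind}}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Regret Exponents for Profit Maximization\\ in Large Multilateral Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
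\maketitle

\begin{abstract}
We study how the regret of posted-price profit maximization grows with the number $d$ of agents, when trade requires the consent of all of them. Valuations are arbitrarily correlated, and each takes at most $K$ unknown values. Existing regret bounds are exponential in $d$. We determine the best exponent of the horizon $T$ that can be attained without an exponential factor. If the intermediary only sees whether trade occurs, this exponent is $1$, already for $K=2$. If it sees which agents accept, the exponent is exactly
\[
\gamma_K=\max\Bigl\{\frac23,\;1-\frac1{2K-3}\Bigr\}.
\]
We give an algorithm with regret $\widetilde O(d^{2/3}T^{\gamma_K})$ and prove that every smaller exponent costs a factor $2^{\Omega(d)}$. The problem thus has a phase transition at $d\asymp\log T$, below which the regret is at most $T^{1/2+o(1)}$. The algorithm reduces pricing to lossy population recovery. Our main technical contribution is the matching lower bound, which builds a market where neither adaptivity nor the ordering of prices helps the learner.
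\end{abstract}

\section{Introduction}

We consider an intermediary who repeatedly tries to close a deal among $d$ buyers and sellers. In every round it makes a take-it-or-leave-it offer to each agent, and a single refusal cancels the deal. If nobody refuses, the intermediary keeps the spread. Each round brings a fresh vector of valuations from a fixed unknown distribution, and performance is measured by regret against the best fixed offers. Dynamic pricing \citep{KL03} and bilateral trade \citep{CCCFL21} are the cases $d=1$ and $d=2$.

A recent line of work asks whether this problem suffers from a curse of dimensionality. \citet{CLMa} learn $\eps$-optimal offers in $\eps^{-3}\log(d/\eps)^{O(d)}$ rounds, and deduce regret $T^{3/4}\log(dT)^{O(d)}$. For two agents they later reached $\widetilde O(T^{7/10})$ and then the optimal $\widetilde O(T^{2/3})$ \citep{CLMb,CLMc}. Our starting point is the work of \citet{BCLM26}. They assume that each valuation takes at most $K$ unknown values and obtain regret $\widetilde O(\sqrt{K^dT})$ for constant $d$, which they prove tight for $K\le T^{1/(3d)}$.

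In these bounds the exponent of $T$ does not depend on $d$. However, all of them become vacuous once $d$ exceeds a constant multiple of $\log T$. Deals that need unanimous consent, such as land assembly or the joint purchase of a shared good, can easily involve that many parties. The known lower bounds do not explain the failure, since none of them exceeds order $T^{2/3}$. Nor is the size of the action space an obstacle in itself. If valuations were revealed, regret $O(\sqrt{dT})$ would follow from the fact that orthants have VC dimension $d$.

In this work we determine which regret rates are possible in such large markets. We treat both standard forms of posted-price feedback. Under \emph{one-bit feedback}, used in the papers just discussed, the learner sees whether trade occurs. Under \emph{individual feedback}, known as two-bit feedback in bilateral trade, it sees each agent's answer.

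\subsection{Our Contributions}

Let $\Rone(d,K,T)$ and $\Rind(d,K,T)$ be the minimax regrets under the two forms of feedback, with profit normalized to $[-1,1]$. Throughout the paper, $K\ge2$ and
\[
\kappa=\max\{1,K-2\},\qquad \gamma_K=\frac{2\kappa}{2\kappa+1}.
\]
Thus $\gamma_2=\gamma_3=2/3$, $\gamma_4=4/5$, $\gamma_5=6/7$, and so on.

\begin{theorem}\label{thm:main}
Fix $K\ge2$. In parts (a) and (b), let $T\to\infty$ and $d=d(T)$.
\begin{enumerate}
\item[(a)] If $d=o(\log T)$, then $\Rind\le\Rone\le T^{1/2+o(1)}$.
\item[(b)] If $d/\log T\to\infty$ and $d\le T^{o(1)}$, then
\[
\Rone=T^{1+o(1)}\qquad\text{and}\qquad \Rind=T^{\gamma_K+o(1)}.
\]
\item[(c)] Fix $\gamma\in(1/2,1)$ and let $d\to\infty$. Then
\[
\sup_{T\ge2}\frac{\Rone(d,K,T)}{T^\gamma}=2^{\Theta(d)},\qquad
\sup_{T\ge2}\frac{\Rind(d,K,T)}{T^\gamma}=
\begin{cases}2^{\Theta(d)}&\text{if }\gamma<\gamma_K,\\ O(d^{2/3})&\text{if }\gamma>\gamma_K.\end{cases}
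\]
\end{enumerate}
\end{theorem}

Part (a) is a small refinement of \citet{BCLM26}, included to locate the transition. Parts (b) and (c) rest on the following results.

\paragraph{One Bit Gives No Polynomial Rate}
With one-bit feedback and binary valuations, the regret is at least $6^{-k}T/32$ whenever $T\le(d/k)^k$ and $d\ge72$ (Theorem~\ref{thm:onebit}). Hence an exponential dependence on $d$ is necessary in the bounds of \citet{BCLM26} and \citet{CLMa}, even if one settles for regret $T^{0.99}$. Slower learning does remain possible. For arbitrary distributions and $\eps\ge1/\mathrm{poly}(d)$, we find $\eps$-optimal offers in $\exp(\widetilde O(d^{1/3}))$ rounds (Theorem~\ref{thm:subexp}).

\paragraph{Individual Answers Remove the Exponential Factor}
With individual feedback we obtain regret $O((d\log T)^{2(1-\gamma_K)}T^{\gamma_K})$, with a universal constant (Theorem~\ref{thm:upper}). Each agent has at most $K-1$ offers worth testing. If we draw one of them at random for each agent, then, for any target vector of offers, we see each relevant answer with probability $1/(K-1)$. Estimating the probability of trade becomes a problem of estimation under random erasures.

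\paragraph{A Tight Lower Bound}
This algorithm looks wasteful in three ways. It estimates trade probabilities nonadaptively. It ignores that an answer to one offer often determines the answer to another. Finally, it pays constant regret for every round of exploration. We show that removing these inefficiencies cannot improve the exponent: for every $\xi>0$, markets with only $O(\log T)$ buyers force regret $T^{\gamma_K-\xi}$ (Theorem~\ref{thm:lower}). Letting $K$ grow, no bound $2^{o(d)}T^{1-c}$ with $c>0$ holds for general valuations, even with individual feedback.

\paragraph{What Remains Open}
Our results do not settle the rate for a fixed $d\ge3$ and unrestricted supports. They are statistical, as our algorithms search exponentially many actions. For one-bit feedback and constant $\eps$, we leave a gap between $d^{\Omega(\log(1/\eps))}$ and $\exp(\widetilde O(d^{1/3}))$ rounds.

\subsection{Related Work}

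Pricing with finitely many unknown valuations was introduced by \citet{CCP19}. The optimal $\widetilde O(\sqrt{KT})$ rate is due to \citet{BCMG25} and \citet{LNOPZ25}. Profit maximization in bilateral trade has also been studied for independent regular valuations \citep{BDFL26} and against general truthful mechanisms \citep{DDFS25}.

Lossy population recovery asks for the probability of a given binary string, using samples whose bits are erased independently with probability $p$ \citep{DRWY12,MS13}. \citet{PSW17} proved that its sample complexity is $\widetilde\Theta(\eps^{-2\max\{1,p/(1-p)\}})$; see also \citet{DOS17}. Lemmas~\ref{lem:estimator} and~\ref{lem:counts} are versions of their upper and lower bounds, and we reprove them by the same complex-analytic approach in the forms we need. Their lower bound does not apply to pricing, where the learner chooses what to observe. To transfer it we use a dense graph made of large induced matchings \citep{RS78}. The particular graph comes from the coded caching scheme of \citet{MN14}; see \citet{STD17} for the connection between the two subjects.

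Our one-bit results borrow from the literature on conjunctions. Parities underlie the known statistical query lower bounds there \citep{Fel12,GHRU11}. The proof of Theorem~\ref{thm:subexp} follows the strategy used by \citet{DKR25} for agnostic learning; see also \citet{CPS25}. What we add is an implementation that uses only trade indicators.

\section{Preliminaries}

We use the formulation of \citet{BCLM26}. In round $t$ the learner picks $x_t\in[0,1]^d$, and $V_t\in[0,1]^d$ is drawn independently from an unknown distribution $\cD$. Agent $i$ \emph{accepts} if $V_{t,i}\le x_{t,i}$. Trade occurs if all agents accept, which we write $V_t\preceq x_t$. One-bit feedback is $\1\{V_t\preceq x_t\}$, and individual feedback is $(\1\{V_{t,i}\le x_{t,i}\})_{i\in[d]}$.

A trade earns the known margin $g(x)=\beta-\langle\alpha,x\rangle$, where $\alpha\in(0,1]^d$ and $|g|\le1$ on $[0,1]^d$. In particular, $\|\alpha\|_1\le2$. We assume $\beta\ge0$, since otherwise $\mathbf 0$ is optimal. Set
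\[
F(x)=\Pr(V\preceq x),\quad \mu(x)=g(x)F(x),\quad \mu^\star=\sup_x\mu(x),\quad
\Reg_T=\E\sum_{t=1}^T\bigl(\mu^\star-\mu(x_t)\bigr).
\]
We call $\mu^\star-\mu(x)\in[0,2]$ the \emph{gap} of $x$. Note that $\mu(\mathbf 0)\ge0$.

The quantities $\Rone$ and $\Rind$ are $\sup_g\inf_{\text{learner}}\sup_{\cD}\Reg_T$, where every marginal of $\cD$ has at most $K$ support points. The learner knows $g$, $K$ and $T\ge2$. We write $m=K-1$ and $\N=\{0,1,\dots\}$.

\paragraph{Multilateral Trade}
For a seller, $V_i$ is the cost and $x_i$ is the payment offered. For a buyer, $1-V_i$ is the value and $1-x_i$ is the price. With buyer set $B$, the profit per agent is $g(x)=(|B|-\sum_ix_i)/d$. All our lower bounds use \emph{buyer markets}, in which $g(x)=1-\frac1d\sum_ix_i$. They hold even when the supports are disclosed to the learner.

\paragraph{Small Markets}
The bound of \citet{BCLM26} hides a factor $(12d+2)^{d/2}$. A sharper count in their analysis gives the following.

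\begin{proposition}\label{prop:small}
$\Rone(d,K,T)=O\bigl(d\,6^d\sqrt{K^dT}\log(dT)\bigr)$.
\end{proposition}

Proofs not given in the main text are in the appendices.

\section{Why Is One Bit Not Enough?}\label{sec:onebit}

Consider the following buyer market $\cD_0$. Draw $J\in\N$ with $\Pr(J=j)=2^{-j-1}$, and then draw $i_1,\dots,i_J$ independently and uniformly from $[d]$. The drawn buyers have $V_i=1/2$, and the others have $V_i=0$. A sensible action offers $x_i=1/2$ on a set $A$ and $x_i=0$ elsewhere. With $s=|A|/d$,
\[
g=1-\frac s2,\qquad F=\sum_{j\ge0}2^{-j-1}s^j=\frac1{2-s},\qquad \mu=\frac12 .
\]
Thus all $2^d$ such actions are tied.

Now split the buyers secretly into two halves. When $J=k$, slightly favor the tuples that have an even number of entries in the second half. Choosing the first half as $A$ then gains $2^{-O(k)}$. A set chosen without knowing the split is balanced up to $O(\sqrt d)$ buyers, so its trade probability moves by only about $d^{-k/2}$. For large $d$, this signal is smaller than any fixed power of the gain.

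\begin{theorem}\label{thm:onebit}
Let $d\ge72$ and $k\ge1$ be integers, and let $T\le(d/k)^k$. Every learner with one-bit feedback has $\Reg_T\ge6^{-k}T/32$ on some buyer market with valuations in $\{0,1/2\}^d$. In particular, for every $\xi\in(0,1)$ there is $C$ such that $\Rone(d,2,T)\ge T^{1-\xi}/192$ whenever $d\ge C\log T$.
\end{theorem}

This rules out polynomial rates, but it does not make exponentially many rounds necessary.

\begin{theorem}\label{thm:subexp}
Let $\cD$ be arbitrary and let $\eps,\delta\in(0,1/2]$. With one-bit feedback,
\[
(d/\eps)^{O(d^{1/3}\log^3(1/\eps))}\log(1/\delta)
\]
rounds suffice to find an action with gap at most $4\eps$, with probability at least $1-\delta$.
\end{theorem}

\section{Random Offers and Erased Answers}

We now turn to individual feedback. Suppose for the moment that the supports are known. An agent always accepts its largest support point, so only $m=K-1$ offers per agent are informative. Make one of these offers to each agent, independently and uniformly at random.

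Fix a target action $y$ in the product of the supports, and let $b$ be the number of agents who would reject $y$ in the current round. Each of them is actually offered $y_i$ with probability $1/m$. The number of rejections of $y$ that we witness is therefore $\Bin(b,1/m)$. We want to estimate $F(y)=\Pr(b=0)$, and the next lemma does so at a cost independent of $d$.

\begin{lemma}[after \citealp{PSW17}]\label{lem:estimator}
For every $\eps\in(0,1)$ there is $h:\N\to\mathbb R$ with $|h|\le\eps^{1-\kappa}$ and
\[
\bigl|\E\,h(\Bin(b,1/m))-\1\{b=0\}\bigr|\le\eps\qquad\text{for all }b\in\N .
\]
\end{lemma}

The random offers do not depend on $y$. Hence the same rounds serve all $K^d$ targets, and the union bound costs only a factor $d\log K$.

\section{Algorithm Description}

Algorithm~\ref{alg} first learns a \emph{menu} $A_i$ of at most $K$ offers for each agent. It then makes random offers from the menus, and finally commits to the best estimated action. Given $\eps,\delta\in(0,1)$, set
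\begin{gather*}
M=\lceil1/\eps\rceil,\qquad G=\{0,1/M,\dots,1\},\qquad H=\lceil\log_2(M+1)\rceil,\qquad \tau=\frac{\eps}{2Kd},\\
n_1=\bigl\lceil2\tau^{-2}\log(4dKH/\delta)\bigr\rceil,\qquad n_2=\bigl\lceil2\eps^{-2\kappa}\log(4K^d/\delta)\bigr\rceil .
\end{gather*}
Let $\bar V$ be $V$ with each coordinate rounded up to $G$. Each $\bar V_i$ has at most $K$ atoms, and $V$ and $\bar V$ give the same answers to offers in $G$.

\paragraph{Finding the Menus}
For each agent we keep a list of at most $K$ disjoint intervals of $G$, initially $\{G\}$. A \emph{refinement} consists of $K$ batches of $n_1$ rounds. In batch $r$, we cut the $r$-th interval of each agent into two halves, as equal as possible, and offer that agent the largest point $z$ of the lower half. If the interval is missing or is a singleton, the offer is arbitrary. The acceptance frequency estimates $\Pr(\bar V_i\le z)$.

The mass of each half is a difference of two values of this marginal CDF. Each of the two values is trivial ($0$ or $1$) or has been estimated in this or an earlier refinement. At the end of the refinement, each non-singleton interval is replaced by those of its halves whose estimated mass exceeds $\tau$. A list longer than $K$ is truncated. After $H$ refinements only singletons remain, and they form $A_i$. If none remain, we set $A_i=\{1\}$. Let $A=\prod_iA_i$.

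\paragraph{Counting Witnessed Rejections}
Give each agent $m$ slots. Assign each $z\in A_i\setminus\{\max A_i\}$ its own slot $r_i(z)$, and fill the unused slots with arbitrary offers. In round $t$, agent $i$ receives the offer in an independent uniform slot $r_{t,i}$. For $y\in A$, define the observable count
\begin{equation}\label{eq:count}
J_t(y)=\bigl|\{i:\ y_i<\max A_i,\ \ r_{t,i}=r_i(y_i),\ \ \text{agent $i$ rejects in round $t$}\}\bigr| .
\end{equation}

\begin{algorithm}[t]
\caption{Random offers from learned menus (halted after $T$ rounds)}\label{alg}
\textbf{Input:} $T,K,\eps,\delta$, and the function $h$ of Lemma~\ref{lem:estimator}.
\begin{enumerate}
\item Perform $H$ refinements to obtain the menus $A_1,\dots,A_d$.
\item For $n_2$ rounds, give each agent the offer in a random slot.
\item For each $y\in A$, let $\widehat F(y)$ be the average of $h(J_t(y))$ over those rounds.
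\item Choose $\hat y\in\arg\max_{y\in A}g(y)\widehat F(y)$. In all remaining rounds, play $\hat y$ if $g(\hat y)\widehat F(\hat y)>0$, and play $\mathbf 0$ otherwise.
\end{enumerate}
\end{algorithm}

\section{Algorithm Guarantees}

The analysis has three steps. We control the sampling errors, show that the menus lose little, and balance exploration against the gap of the final action.

\paragraph{Clean Event}
Let $\mathcal E$ be the event that every acceptance frequency in Step~1 is within $\tau/2$ of its mean, and every $\widehat F(y)$ is within $\eps$ of its mean. Here each mean is conditional on the history before the corresponding batch.

\begin{lemma}\label{lem:clean}
$\Pr(\mathcal E)\ge1-\delta$.
\end{lemma}

\paragraph{Accuracy of the Menus and Estimates}
The menus may miss light atoms, so an agent may occasionally reject its largest menu entry. The threshold $\tau$ makes the total effect of such atoms small.

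\begin{lemma}\label{lem:menus}
Under $\mathcal E$, we have $\max\{0,\max_{y\in A}\mu(y)\}\ge\mu^\star-3\eps$, and $|\widehat F(y)-F(y)|\le3\eps$ for all $y\in A$.
\end{lemma}

\paragraph{Regret Guarantee}
It remains to choose $\eps$.

\begin{theorem}\label{thm:upper}
With a universal implied constant,
\[
\Rind(d,K,T)=O\bigl((d\log T)^{2(1-\gamma_K)}\,T^{\gamma_K}\bigr).
\]
\end{theorem}

\begin{proof}
Let $\Lambda=K^3d^2\log^2T$, $\eps=(\Lambda/T)^{1/(2\kappa+1)}$ and $\delta=1/T$. We show that the regret is $O(\eps T)$. This is trivial if $\eps\ge1$. Otherwise $d$, $K$ and $M$ are $O(T)$, so Algorithm~\ref{alg} explores for
\[
HKn_1+n_2=O(\Lambda\eps^{-2})+O(\Lambda\eps^{-2\kappa})=O(\eps T)
\]
rounds, each with gap at most $2$.

Suppose that exploration ends before round $T$ and that $\mathcal E$ holds. Let $\hat v=\max\{0,g(\hat y)\widehat F(\hat y)\}$. Lemma~\ref{lem:menus} gives $\hat v\ge\mu^\star-6\eps$. It also shows that the committed action has mean reward at least $\hat v-3\eps$, so its gap is at most $9\eps$. The failure of $\mathcal E$ adds at most $2\delta T=2$ to the regret.

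Finally, $\eps T=K^{3/(2\kappa+1)}(d\log T)^{2(1-\gamma_K)}T^{\gamma_K}$. The first factor is less than $4$ because $K\le2\kappa+1$.
\end{proof}

For arbitrary valuations, one can skip Step~1 and take $A_i=G$ and $K=M+1$. The same argument then finds an action with gap at most $9\eps$ in $(2/\eps)^{O(1/\eps)}(d+\log(1/\delta))$ rounds. Hence, with individual feedback, the average regret can be driven to zero whenever $T/d\to\infty$.

\section{A Tight Lower Bound}

The exponent in Theorem~\ref{thm:upper} is optimal for every $K$.

\begin{theorem}\label{thm:lower}
For every $K\ge2$ and $\xi\in(0,1)$ there is $C$ such that the following holds for all $T\ge C$ and $d\ge C\log T$. Every learner with individual feedback has
\[
\Reg_T\ge T^{\gamma_K-\xi}/d
\]
on some market of $d$ buyers whose marginal supports have size at most $K$.
\end{theorem}

The constant $C$ that we obtain is very large, and we have not tried to optimize it. The proof is in Appendix~\ref{app:lower}. Here we describe its three steps.

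First, we make prices behave like erasures. Number the possible valuations $0,\dots,m$. Suppose that an agent's valuation is $\lambda$ or $\lambda+1$, according to a hidden bit. Only the offer $\lambda$ reveals the bit, so a uniformly random $\lambda\in\{0,\dots,m-1\}$ hides it with probability $1-1/m$. The difficulty is that the bit affects profit only if the \emph{optimal} action also offers exactly $\lambda$, and that action is fixed. We resolve this with many teams of agents. In each round, the random state of the market and the optimal action together single out one team, on which they agree exactly. Any action chosen without knowing the optimum typically agrees with the state on at most about a $1/m$ fraction of that team.

Second, we amplify. The first step gives a block of constant size in which the optimum gains $a$, while a round yields information about $a^{2\kappa}$. Multiplying the perturbations of $k$ blocks gives gain $a^k$ and information about $a^{2\kappa k}$, with only $O(k)$ agents.

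Third, we make information expensive. The candidates for optimality reveal almost nothing about one another. We mix in a background distribution under which all candidates are tied, while every other action has gap at least $1/\mathrm{poly}(k)$. Up to $\mathrm{poly}(k)$ factors, the learner must then pay about $a^{-2\kappa k}$ to explore or lose $a^kT$. Balancing the two gives $T^{\gamma_K}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:small} gives (a) and the $2^{O(d)}$ bounds in (c). Theorem~\ref{thm:upper} and the trivial bound $2T$ give the other upper bounds. The lower bounds in (b) follow from Theorems~\ref{thm:onebit} and~\ref{thm:lower}, since $\xi$ is arbitrary. For those in (c), apply the same theorems with $\xi=(1-\gamma)/2$ and $\xi=(\gamma_K-\gamma)/2$, respectively, and with $T=\lfloor e^{d/C}\rfloor$.
\end{proof}

\begin{thebibliography}{99}\small
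\bibitem[Bacchiocchi et~al.(2025)]{BCMG25} F.~Bacchiocchi, M.~Castiglioni, A.~Marchesi, and N.~Gatti. Regret minimization for piecewise linear rewards: Contracts, auctions, and beyond. In \emph{EC}, 2025.
\bibitem[Bacchiocchi et~al.(2026)]{BCLM26} F.~Bacchiocchi, M.~Castiglioni, A.~Lunghi, and A.~Marchesi. Support-dependent regret rates for profit maximization in multilateral trade. arXiv:2610.08611, 2026.
\bibitem[Br\"ustle et~al.(2026)]{BDFL26} J.~Br\"ustle, S.~Di~Gregorio, F.~Fusco, and S.~Leonardi. Regret bounds for profit maximization in bilateral trade: Learning the best posted-price mechanism. arXiv:2611.08173, 2026.
\bibitem[Castiglioni et~al.(2026a)]{CLMa} M.~Castiglioni, A.~Lunghi, and A.~Marchesi. The sample complexity of uniform approximation for multi-dimensional CDFs and fixed-price mechanisms. arXiv:2602.10868, 2026a.
\bibitem[Castiglioni et~al.(2026b)]{CLMb} M.~Castiglioni, A.~Lunghi, and A.~Marchesi. Breaking the $T^{3/4}$ barrier for regret minimization with bi-dimensional CDFs. arXiv:2607.20258, 2026b.
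\bibitem[Castiglioni et~al.(2026c)]{CLMc} M.~Castiglioni, A.~Lunghi, and A.~Marchesi. Optimal regret for profit maximization in bilateral trade. arXiv:2611.09558, 2026c.
\bibitem[Cesa-Bianchi et~al.(2019)]{CCP19} N.~Cesa-Bianchi, T.~Cesari, and V.~Perchet. Dynamic pricing with finitely many unknown valuations. In \emph{ALT}, 2019.
\bibitem[Cesa-Bianchi et~al.(2021)]{CCCFL21} N.~Cesa-Bianchi, T.~Cesari, R.~Colomboni, F.~Fusco, and S.~Leonardi. A regret analysis of bilateral trade. In \emph{EC}, 2021.
\bibitem[Chen et~al.(2025)]{CPS25} X.~Chen, S.~Patel, and R.~A. Servedio. A mysterious connection between tolerant junta testing and agnostically learning conjunctions. arXiv:2504.16065, 2025.
\bibitem[De et~al.(2017)]{DOS17} A.~De, R.~O'Donnell, and R.~A. Servedio. Sharp bounds for population recovery. arXiv:1703.01474, 2017.
\bibitem[Diakonikolas et~al.(2025)]{DKR25} I.~Diakonikolas, D.~M. Kane, and L.~Ren. Faster algorithms for agnostically learning disjunctions and their implications. In \emph{COLT}, 2025.
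\bibitem[Di~Gregorio et~al.(2025)]{DDFS25} S.~Di~Gregorio, P.~D\"utting, F.~Fusco, and C.~Schwiegelshohn. Nearly tight regret bounds for profit maximization in bilateral trade. arXiv:2509.22563, 2025.
\bibitem[Dvir et~al.(2012)]{DRWY12} Z.~Dvir, A.~Rao, A.~Wigderson, and A.~Yehudayoff. Restriction access. In \emph{ITCS}, 2012.
\bibitem[Feldman(2012)]{Fel12} V.~Feldman. A complete characterization of statistical query learning with applications to evolvability. \emph{J. Comput. Syst. Sci.}, 78(5), 2012.
\bibitem[Gupta et~al.(2011)]{GHRU11} A.~Gupta, M.~Hardt, A.~Roth, and J.~Ullman. Privately releasing conjunctions and the statistical query barrier. In \emph{STOC}, 2011.
\bibitem[Kleinberg and Leighton(2003)]{KL03} R.~Kleinberg and T.~Leighton. The value of knowing a demand curve: Bounds on regret for online posted-price auctions. In \emph{FOCS}, 2003.
\bibitem[Lykouris et~al.(2025)]{LNOPZ25} T.~Lykouris, S.~Nietert, P.~Okoroafor, C.~Podimata, and J.~Zimmert. Contextual dynamic pricing with heterogeneous buyers. In \emph{NeurIPS}, 2025.
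\bibitem[Maddah-Ali and Niesen(2014)]{MN14} M.~A. Maddah-Ali and U.~Niesen. Fundamental limits of caching. \emph{IEEE Trans. Inf. Theory}, 60(5), 2014.
\bibitem[Moitra and Saks(2013)]{MS13} A.~Moitra and M.~Saks. A polynomial time algorithm for lossy population recovery. In \emph{FOCS}, 2013.
\bibitem[Polyanskiy et~al.(2017)]{PSW17} Y.~Polyanskiy, A.~T. Suresh, and Y.~Wu. Sample complexity of population recovery. In \emph{COLT}, 2017.
\bibitem[Ruzsa and Szemer\'edi(1978)]{RS78} I.~Z. Ruzsa and E.~Szemer\'edi. Triple systems with no six points carrying three triangles. \emph{Colloq. Math. Soc. J\'anos Bolyai}, 18, 1978.
\bibitem[Shanmugam et~al.(2017)]{STD17} K.~Shanmugam, A.~M. Tulino, and A.~G. Dimakis. Coded caching with linear subpacketization is possible using Ruzsa--Szemer\'edi graphs. arXiv:1701.07115, 2017.
\end{thebibliography}

\clearpage
\appendix
\section*{Supplementary Materials}

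\section{Omitted Proofs}

Both lower bounds use the following standard argument. We write $\cD^x$ for the law of the feedback to action $x$ under $\cD$.

\begin{lemma}\label{lem:change}
Let $\cD_0$ be an instance and let $\sigma$ be a random index from a finite set. For each $\sigma$, let $\cD_\sigma$ be an instance under which every action outside a set $X_\sigma$ has gap at least $\eps$. Suppose that $\Pr_\sigma(x\in X_\sigma)\le1/4$ for every $x$, and put $\mathrm{kl}(x)=\E_\sigma\KL(\cD_0^x\|\cD_\sigma^x)$. If a learner satisfies $\E_0\sum_t\mathrm{kl}(x_t)\le1/8$ under $\cD_0$, then its regret is at least $\eps T/2$ under some $\cD_\sigma$.
\end{lemma}

\begin{proof}
By the chain rule, the KL divergence from the law of the history under $\cD_0$ to its law under $\cD_\sigma$ is at most $1/8$ on average over $\sigma$. By Pinsker's and Jensen's inequalities, the average total variation distance is at most $1/4$. Under $\cD_0$, the expected fraction of rounds spent in $X_\sigma$ is at most $1/4$ on average. Under $\cD_\sigma$ it is therefore at most $1/2$ on average.
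\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
We use three facts about Algorithm~1 of \citet{BCLM26}. It bisects cells up to depth $O(d\log(dT))$, and all cells of a given depth have the same side lengths $r_1,\dots,r_d$. Put $\omega=\sum_i\alpha_ir_i$.
\begin{itemize}
\item On their clean event, a cell with upper corner $u$ is split only if $u\succeq y$ and $\sum_i\alpha_i(u_i-y_i)\le6\omega$ for some $y$ in the product of the supports (their Lemma~6.2 and the proof of their Lemma~6.3).
\item Every side that has been bisected satisfies $\alpha_ir_i\ge\omega/(2d)$ (proof of their Lemma~6.3).
\item If at most $B$ cells are created on the clean event, the regret is $O(\sqrt{BTd\log(dT)})$ (proof of their Theorem~6.4).
\end{itemize}
Fix the depth and $y$. A coordinate that has not been bisected has $u_i=1$. Any other $u_i$ is a multiple of $r_i$, so it is determined by $k_i=\lfloor(u_i-y_i)/r_i\rfloor\in\N$. The first two facts give $\sum_ik_i\le12d$. This leaves at most $\binom{13d}{d}\le36^d$ choices of $u$. Hence $B=O(36^dK^dd\log(dT))$, and the third fact concludes the proof.
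\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onebit}]
Rounding an action down to $\{0,1/2\}^d$ preserves the feedback and does not lower the reward. We therefore identify actions with sets $A$, as in Section~\ref{sec:onebit}.

Group the buyers into $\lfloor d/2\rfloor$ pairs. Independently for each pair, give its members opposite uniform signs $\sigma_i=\pm1$. A leftover buyer gets $\sigma_i=0$. Define $\cD_\sigma$ like $\cD_0$, except that, given $J=k$, the tuple $(i_1,\dots,i_k)$ has probability $d^{-k}(1+\frac12\sigma_{i_1}\cdots\sigma_{i_k})$. This is a distribution because $\sum_i\sigma_i=0$, and it satisfies $\cD_\sigma\ge\cD_0/2$. With $\sigma(A)=\frac1d\sum_{i\in A}\sigma_i$,
\[
F_\sigma(A)=F_0(A)+2^{-k-2}\sigma(A)^k,\qquad \mu_\sigma(A)=\tfrac12+g(A)\,2^{-k-2}\sigma(A)^k .
\]

The set $A=\{i:\sigma_i=1\}$ has $\sigma(A)\ge1/3$ and $g(A)\ge3/4$, so it earns at least $\frac12+\frac3{16}6^{-k}$. A set outside $X_\sigma=\{A:|\sigma(A)|>1/6\}$ earns at most $\frac12+\frac186^{-k}$, so its gap is at least $6^{-k}/16$. For fixed $A$ we have $\E\sigma(A)^2\le1/(2d)$. Hence $\Pr(A\in X_\sigma)\le18/d\le1/4$.

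Let $s=|A|/d$. If $s=1$, then $\mathrm{kl}(A)=0$. Otherwise $F_\sigma(A)\ge1/2$ and $1-F_\sigma(A)\ge(1-F_0(A))/2\ge(1-s)/4$. Moreover, $d\,\sigma(A)$ is a sum of at most $(1-s)d$ independent signs, one for each pair that $A$ separates. Comparing with Gaussian moments,
\[
\E\sigma(A)^{2k}\le(2k-1)!!\,\bigl((1-s)/d\bigr)^k\le(1-s)(k/d)^k .
\]
The KL divergence from a Bernoulli law with mean $p$ to one with mean $q$ is at most $(p-q)^2/(q(1-q))$. Thus $\mathrm{kl}(A)\le8\cdot4^{-k-2}(k/d)^k\le1/(8T)$, and Lemma~\ref{lem:change} gives the first claim.

For the second claim, take $k=\lceil\xi\log_6T\rceil$, so that $6^{-k}\ge T^{-\xi}/6$. If $d\ge\max\{72,6^{1/\xi}k\}$, then $(d/k)^k\ge T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:estimator}]
If $J\sim\Bin(b,1/m)$, then $\E(mw-m+1)^J=w^b$ for every $w\in\mathbb C$, with $0^0=1$. For $m\le2$, setting $w=0$ shows that $h(j)=(1-m)^j$ works.

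Let $m\ge3$, so that $\kappa=m-1$. Let $S(w)=(1+w)/(1-w)$, and let $\Gamma$ be the circle $|mw-m+1|=1$. This circle has radius $1/m$, touches the unit circle from inside at $1$, and satisfies $|w|\ge1-2/m$. Away from $w=1$, the real part of $S$ equals $0$ on the unit circle, equals $m-1$ on $\Gamma$, and lies between these values in the region between the circles. Define
\[
h(j)=-\operatorname{Re}\frac1{2\pi\mathrm i}\oint_\Gamma(mw-m+1)^j\,\eps^{1-S(w)}\,\frac{dw}w .
\]
Then $|h(j)|\le\eps^{2-m}/(m-2)\le\eps^{1-\kappa}$.

Apply the residue theorem to $w^{b-1}\eps^{1-S(w)}$ in the region between the circles. The function is bounded there near $w=1$, so we may remove a small disc around that point and let its radius tend to zero. Since $S(0)=1$, the residue at $0$ is $\1\{b=0\}$. Therefore
\[
\E h(J)=-\operatorname{Re}\frac1{2\pi\mathrm i}\oint_\Gamma w^{b-1}\eps^{1-S(w)}dw
=\1\{b=0\}-\operatorname{Re}\frac1{2\pi\mathrm i}\oint_{|w|=1}w^{b-1}\eps^{1-S(w)}dw .
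\]
The last integrand has modulus $\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clean}]
Apply Hoeffding's inequality conditionally on the history before each batch. Each of the $dKH$ frequencies fails with probability at most $2e^{-n_1\tau^2/2}\le\delta/(2dKH)$. Each of the at most $K^d$ estimates $\widehat F(y)$ fails with probability at most $2e^{-n_2\eps^{2\kappa}/2}\le\delta/(2K^d)$. A union bound concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:menus}]
Under $\mathcal E$, every estimated mass is within $\tau$ of the truth. A retained interval thus contains an atom of $\bar V_i$, so no list is ever truncated. A discarded interval has mass at most $2\tau$, and hence so does every atom outside $A_i$. It follows that
\begin{equation}\label{eq:miss}
\Pr(\bar V\notin A)\le2\tau Kd=\eps .
\end{equation}

For the first claim, it suffices to consider $x$ with $g(x)\ge0$. Round $x$ up to $\bar x\in G^d$. If no point of $A$ lies below $\bar x$, then $\mu(x)\le F(\bar x)\le\eps$ by~\eqref{eq:miss}. Otherwise, let $y$ be the largest such point. Then $F(y)\ge F(x)-\eps$ by~\eqref{eq:miss}, and $g(y)\ge g(x)-2\eps$. Hence $\mu(y)\ge g(x)F(y)-2\eps\ge\mu(x)-3\eps$.

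For the second claim, let $b=|\{i:y_i<\max A_i,\ V_i>y_i\}|$. Given $V_t$, the count~\eqref{eq:count} has law $\Bin(b,1/m)$. By Lemma~\ref{lem:estimator} and $\mathcal E$, we have $|\widehat F(y)-\Pr(b=0)|\le2\eps$. The events $\{b=0\}$ and $\{V\preceq y\}$ coincide when $\bar V\in A$, so~\eqref{eq:miss} concludes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We describe valuations and offers by \emph{levels} $\ell\in\{0,\dots,m\}$, where level $\ell$ stands for the number $\ell/(2m)$. Rounding an offer down to a level preserves the answer and does not lower the reward, so we may assume that the learner uses only levels. Write $|x|$ for the sum of the levels of $x$. In a market of $d_0$ buyers, $g(x)=1-|x|/(2md_0)\in[1/2,1]$.

For a distribution $P$ on a countable set and a signed measure $\Psi$ with $|\Psi|\le P$ pointwise, put
\[
\chi(\Psi,P)=\sum_{v:P(v)>0}\frac{\Psi(v)^2}{P(v)}\le1 .
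\]
This quantity is multiplicative under tensor products. It does not increase when the same Markov kernel is applied to both arguments, because the density $\Psi/P$ is then replaced by a conditional expectation. We write $\Psi^x$ and $P^x$ for the images under the map from valuations to the individual answers to $x$.

We need two lemmas, proved in Section~\ref{sec:lemmas}. The first provides the basic block.

\begin{lemma}\label{lem:block}
For every $K\ge2$ and $\xi\in(0,1)$ there exist an integer $n$, a number $a\in(0,1)$, a distribution $P$ on $\Omega=\{0,\dots,m\}^n$, a set $\cY\subseteq\Omega$ with $|\cY|\ge4$, and signed measures $(\Psi_y)_{y\in\cY}$ of total mass zero with $|\Psi_y|\le P$, such that:
\begin{enumerate}
\item[(i)] neither $|y|$ nor $P(V\preceq y)$ depends on $y\in\cY$;
\item[(ii)] $\Psi_y(V\preceq y')=a\1\{y=y'\}$ for all $y,y'\in\cY$;
\item[(iii)] the function $I(x)=|\cY|^{-1}\sum_{y\in\cY}\chi(\Psi_y^x,P^x)$ satisfies $I\le a^{2\kappa-\xi}$ on $\Omega$ and $I\le a^{2\kappa+1}$ on $\cY$.
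\end{enumerate}
\end{lemma}

The second provides the background distribution.

\begin{lemma}\label{lem:lock}
Let $\cY\subseteq\Omega=\{0,\dots,m\}^n$ be a nonempty set on which $|y|$ is constant. Let $k\ge1$, $d_0=nk$ and $\rho=(4emd_0)^{-n}/6$. There is a distribution $Q$ on $\Omega^k$ such that, in the buyer market with distribution $Q$, all actions in $\cY^k$ have the same mean reward $\mu_Q$, and all other actions in $\Omega^k$ have mean reward at most $\mu_Q-\rho$.
\end{lemma}

\paragraph{The Instances}
Take the block of Lemma~\ref{lem:block}. Let $k$ be the least integer with $a^{(2\kappa+1)k}\le1/(16T)$, so that
\begin{equation}\label{eq:k}
a\,(16T)^{-1/(2\kappa+1)}\le a^k\le(16T)^{-1/(2\kappa+1)} .
\end{equation}
We first use $d_0=nk=O(\log T)$ buyers. Take $Q$ and $\rho$ from Lemma~\ref{lem:lock}, and set $q=\rho/4$. We call the elements $\mathbf y=(y^1,\dots,y^k)$ of $\cY^k$ \emph{candidates}, and define
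\[
\cD_0=(1-q)Q+qP^{\otimes k},\qquad
\cD_{\mathbf y}=\cD_0+\frac q2\,\Psi_{y^1}\otimes\dots\otimes\Psi_{y^k}.
\]
Each $\cD_{\mathbf y}$ equals $(1-q)Q$ plus $q$ times a probability distribution, and $\cD_{\mathbf y}\ge\frac q2P^{\otimes k}$.

\paragraph{Gaps}
In all these instances, a candidate earns at least $(1-q)\mu_Q$. Any other action earns at most
\[
(1-q)(\mu_Q-\rho)+q\le(1-q)\mu_Q-\rho/2 .
\]
So non-candidates have gap at least $\rho/2$. By (i), all candidates are tied under $\cD_0$. By (ii), passing to $\cD_{\mathbf y}$ raises the reward of $\mathbf y$ by $g(\mathbf y)qa^k/2\ge\rho a^k/16$ and leaves the other candidates unchanged. Hence, under $\cD_{\mathbf y}$, every action other than $\mathbf y$ has gap at least $\rho a^k/16$.

\paragraph{Information}
For an action $x=(x^1,\dots,x^k)$, bounding the KL divergence by the $\chi^2$ divergence gives
\[
\KL(\cD_0^x\|\cD_{\mathbf y}^x)\le\sum_o\frac{(\cD_0^x(o)-\cD_{\mathbf y}^x(o))^2}{\cD_{\mathbf y}^x(o)}
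\le\frac q2\prod_{r=1}^k\chi\bigl(\Psi_{y^r}^{x^r},P^{x^r}\bigr).
\]
Averaging over a uniform $\mathbf y$ yields $\mathrm{kl}(x)\le\prod_rI(x^r)$. Let $N_0$ be the expected number of rounds in which the learner plays a non-candidate under $\cD_0$. By (iii),
\[
\E_0\sum_{t=1}^T\mathrm{kl}(x_t)\le N_0\,a^{(2\kappa-\xi)k}+Ta^{(2\kappa+1)k}\le N_0\,a^{(2\kappa-\xi)k}+\frac1{16}.
\]

\paragraph{Conclusion}
If $N_0a^{(2\kappa-\xi)k}>1/16$, then by~\eqref{eq:k} the regret under $\cD_0$ is at least $\rho N_0/2\ge\rho T^{\gamma_K-\xi/3}/32$. Otherwise Lemma~\ref{lem:change} applies with $X_{\mathbf y}=\{\mathbf y\}$, and the regret under some $\cD_{\mathbf y}$ is at least $\rho a^kT/32\ge\rho aT^{\gamma_K}/96$. The constants $a$ and $n$ depend only on $K$ and $\xi$, so $1/\rho$ is polylogarithmic in $T$. Both bounds therefore exceed $T^{\gamma_K-\xi}$ for large $T$.

For $d>d_0$, add buyers with $V_i=1$, that is, with value zero. Their answers are known in advance. Rewards are nonnegative, so the learner loses nothing by always offering them $x_i=1$. All rewards are then multiplied by $d_0/d\ge1/d$, which proves the theorem.\qed

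\subsection{Proof of the Lemmas}\label{sec:lemmas}

For a summable signed measure $\psi$ on $\N$ and $\theta\in[0,1]$, let $\psi_\theta=\sum_b\psi(b)\Bin(b,\theta)$ be its \emph{thinning}. Let $\pi$ be the distribution $\pi(b)=1/((b+1)(b+2))$ on $\N$. We begin with a perturbation of $\pi$ that is hard to see after thinning.

\begin{lemma}[after \citealp{PSW17}]\label{lem:counts}
For every $\xi\in(0,1)$ there exist $a\in(0,1)$, a number $\theta$, and a signed measure $\psi$ on $\N$ with
\[
|\psi|\le\pi,\qquad\sum_b\psi(b)=0,\qquad\psi(0)=2a,\qquad\chi(\psi_\theta,\pi_\theta)\le\tfrac12a^{2\kappa-\xi},
\]
where $\theta=1$ if $m\le2$ and $1/m<\theta<1$ if $m\ge3$.
\end{lemma}

\begin{proof}
If $m\le2$, then $\kappa=1$. Take $\psi(0)=2a$, $\psi(1)=-2a$, and $\psi=0$ elsewhere. Then $\chi(\psi,\pi)=32a^2$, so every sufficiently small $a$ works.

Let $m\ge3$ and $\theta=1/(m-\xi/4)$. For $u\ge1$, consider $f(w)=(1-w)^4E(w)$ on the open unit disc, where $E(w)=e^{-uS(w)}$ and $S(w)=(1+w)/(1-w)$. We have
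\[
f'=-\bigl(4(1-w)^3+2u(1-w)^2\bigr)E,\qquad f''=\bigl(12(1-w)^2+12u(1-w)+4u^2\bigr)E .
\]
Thus $|f|\le16|E|$, $|f'|\le40u|E|$ and $|f''|\le76u^2|E|$, where $|E|\le1$. The Taylor coefficients $f_b$ are real. They satisfy $f_0=e^{-u}$, $|f_1|\le40u$, and, by Cauchy's estimate for $f''$, $|f_b|\le76u^2/(b(b-1))$ for $b\ge2$.

Hence $\psi(b)=f_b/(456u^2)$ satisfies $|\psi|\le\pi$. Its total mass is zero, because $f(w)\to0$ as $w\uparrow1$. Put $a=\psi(0)/2=e^{-u}/(912u^2)$.

The generating function of $\psi_\theta$ is $\tilde f(z)=f(1-\theta+\theta z)/(456u^2)$. For $|z|<1$,
\[
\operatorname{Re}S(1-\theta+\theta z)=\frac2\theta\operatorname{Re}\frac1{1-z}-1\ge\frac1\theta-1=\kappa-\frac\xi4 .
\]
So $|(z\tilde f)'|\le e^{-u(\kappa-\xi/4)}$ on the disc, and Parseval's identity gives
\[
\sum_j(j+1)^2\psi_\theta(j)^2\le e^{-u(2\kappa-\xi/2)} .
\]

Next, let $X$ be the time of the $(j+1)$-th success in independent trials with success probability $\theta$. Then $\Pr(X=b+1)=\theta\Pr(\Bin(b,\theta)=j)$ and $\E X=(j+1)/\theta$. Since $\pi(b)\ge1/(2(b+1)^2)$, Jensen's inequality gives
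\[
\pi_\theta(j)\ge\frac{\E X^{-2}}{2\theta}\ge\frac{\theta}{2(j+1)^2}.
\]
Therefore $\chi(\psi_\theta,\pi_\theta)\le2m\,e^{-u(2\kappa-\xi/2)}$. For large $u$, this is at most $\frac12a^{2\kappa-\xi}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Take $a,\theta,\psi$ from Lemma~\ref{lem:counts}. Choose $L\ge1$, and then an even multiple $N\ge4$ of $m^L$, such that
\begin{equation}\label{eq:LN}
\Pr\bigl(\Bin(L,1/m)>\theta L\bigr)\le\tfrac12a^{2\kappa-\xi},\qquad
\frac{N/2}{\binom N{N/2+1}}\le a^{2\kappa+1}.
\end{equation}
The first condition is trivial if $\theta=1$, and holds for large $L$ if $\theta>1/m$. We call the elements $j\in[N]$ \emph{states}. Give each state a label $\lambda(j)\in\{0,\dots,m-1\}^L$, using every label equally often.

\emph{Agents.} There is one \emph{guard} for each state. For each set $Z\subseteq[N]$ of size $N/2+1$, there is a \emph{team} of $L$ agents $(Z,1),\dots,(Z,L)$. Finally, there are $LN/2$ \emph{padding} agents. Let $n$ be the total number of agents.

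\emph{The distribution $P$.} Draw a uniform state $j$. Guard $j$ has level $1$. Independently for each team $Z\ni j$, draw $b_Z\sim\pi$ and mark $b_Z$ positions of $[L]$, sampled uniformly with replacement. Agent $(Z,l)$ has level $\lambda_l(j)+1$ if $l$ is marked, and level $\lambda_l(j)$ otherwise. All remaining agents have level $0$.

\emph{The set $\cY$.} For each $Y\subseteq[N]$ of size $N/2$, define an action $y(Y)$ as follows.
\begin{itemize}
\item Guards in $Y$ are offered $0$, and the other guards are offered $m$.
\item For each $j\notin Y$, team $Y\cup\{j\}$ is offered $\lambda(j)$. All agents in the other teams are offered $m$.
\item The offers to the padding agents sum to $mLN/2-\sum_{j\notin Y}|\lambda(j)|$.
\end{itemize}
These $\binom N{N/2}\ge4$ actions are distinct and have the same sum of levels. They form $\cY$.

\emph{The perturbations.} On the probability space that generates $P$, let
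\[
f_Y=\begin{cases}\psi(b_{Y\cup\{j\}})/\pi(b_{Y\cup\{j\}})&\text{if }j\notin Y,\\0&\text{if }j\in Y,\end{cases}
\qquad \Psi_{y(Y)}(v)=\E\bigl[f_Y\1\{V=v\}\bigr].
\]
Since $|f_Y|\le1$ and $\E f_Y=0$, the measure $\Psi_{y(Y)}$ is dominated by $P$ and has total mass zero.

\emph{Proof of (i) and (ii).} Consider the action $y(Y)$ in state $j$. If $j\in Y$, then guard $j$ rejects. Suppose that $j\notin Y$. Then all guards and padding agents accept, as do all teams that are offered $m$. A team $Y\cup\{j'\}$ with $j'\ne j$ does not contain $j$, so its agents have level $0$ and accept. The remaining team $Y\cup\{j\}$ accepts exactly when it has no marks. Hence
\begin{equation}\label{eq:trade}
V\preceq y(Y)\quad\Longleftrightarrow\quad j\notin Y\ \text{ and }\ b_{Y\cup\{j\}}=0 .
\end{equation}
It follows that $P(V\preceq y(Y))=\pi(0)/2$ and $\Psi_{y(Y)}(V\preceq y(Y))=\psi(0)/2=a$.

Now let $Y'\ne Y$. By~\eqref{eq:trade}, only states $j\notin Y\cup Y'$ contribute to $\Psi_{y(Y)}(V\preceq y(Y'))$. For such a state, the teams $Y\cup\{j\}$ and $Y'\cup\{j\}$ are different. Given $j$, the variable $f_Y$ therefore has mean zero and is independent of the event $V\preceq y(Y')$. So the contribution vanishes.

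\emph{Proof of (iii).} Fix $x\in\Omega$, and let $O$ be the vector of answers to $x$. By Jensen's inequality,
\begin{equation}\label{eq:reveal}
\chi\bigl(\Psi_{y(Y)}^x,P^x\bigr)=\E\bigl[\E[f_Y\mid O]^2\bigr]\le\E\bigl[\E[f_Y\mid O,j]^2\bigr].
\end{equation}
For any team $Z$ and state $j$, let $\vartheta(Z,j)$ be the fraction of positions $l$ with $x_{Z,l}=\lambda_l(j)$. Call these positions \emph{visible}.

Condition on a state $j\notin Y$, and put $Z=Y\cup\{j\}$. The answers outside team $Z$ are independent of the count and marks of $Z$. Within $Z$, an agent at an invisible position gives an answer that does not depend on the marks. An agent at a visible position rejects exactly when the position is marked. Of the $b_Z$ sampled positions, a $\Bin(b_Z,\vartheta(Z,j))$ number are visible, and given this number they are independent and uniform over the visible positions. So $O$ is obtained from the thinned count by a kernel that does not depend on $b_Z$. Given $j$, the right side of~\eqref{eq:reveal} is thus at most $c(\vartheta(Z,j))$, where $c(\vartheta)=\chi(\psi_\vartheta,\pi_\vartheta)$.

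If $Y$ is uniform and $j$ is uniform outside $Y$, then $Z$ is a uniform team and $j$ is uniform in $Z$. Since $\Pr(j\notin Y)=1/2$,
\begin{equation}\label{eq:I}
I(x)\le\tfrac12\,\E_Z\,\E_{j\in Z}\,c(\vartheta(Z,j)).
\end{equation}
We have $c\le1$ and $c(0)=0$. Also, $c$ is nondecreasing, because thinnings compose.

For fixed $Z$ and $j$ uniform in $[N]$, the variable $L\vartheta(Z,j)$ has law at most $\Bin(L,1/m)$ in the stochastic order. Conditioning on $j\in Z$ at most doubles probabilities. By~\eqref{eq:LN}, \eqref{eq:I} and Lemma~\ref{lem:counts},
\[
I(x)\le\tfrac12\bigl(c(\theta)+a^{2\kappa-\xi}\bigr)\le a^{2\kappa-\xi}.
\]
Finally, if $x\in\cY$, all but $N/2$ teams are offered $m$ in every position. No label contains $m$, so these teams have $\vartheta=0$. Now~\eqref{eq:LN} and~\eqref{eq:I} give $I(x)\le a^{2\kappa+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lock}]
Let $g^\star\in[1/2,1]$ be the common margin of the actions in $\cY^k$, and set $\nu=1/(2md_0g^\star)$. Then $\nu\ge1/(2md_0)$ and $\nu m\le1$. The function $\ell\mapsto e^{-\nu(m-\ell)}$ is the CDF of a distribution on $\{0,\dots,m\}$ whose masses are all at least $\nu/e$. Hence $\Phi_0(x)=e^{-\nu(mn-|x|)}$ is the CDF of a distribution on $\Omega$ whose masses are all at least $(\nu/e)^n$. Define
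\[
\Phi(x)=\Phi_0(x)\bigl(1-\eta\1\{x\notin\cY\}\bigr),\qquad\eta=\Bigl(\frac{\nu}{2e}\Bigr)^n\ge6\rho .
\]
Every function on $\Omega$ is the CDF of a unique signed measure, whose masses are alternating sums of at most $2^n$ values of the function. Replacing $\Phi_0$ by $\Phi$ changes each mass by at most $2^n\eta=(\nu/e)^n$. So $\Phi$ is the CDF of a nonnegative measure, with total mass $\Phi(m,\dots,m)\in(0,1]$. Normalize this measure, and let $Q$ be its $k$-th tensor power.

For $x=(x^1,\dots,x^k)$ we have $\prod_r\Phi_0(x^r)=e^{-(g(x)-1/2)/g^\star}$. The mean reward of $x$ under $Q$ is therefore
\[
C_0\,g(x)e^{-g(x)/g^\star}\,(1-\eta)^{|\{r\,:\,x^r\notin\cY\}|}
\]
for a constant $C_0\ge1$. The function $v\mapsto ve^{-v/g^\star}$ is maximized at $v=g^\star$. Thus every action in $\cY^k$ earns $\mu_Q=C_0g^\star/e\ge1/6$, and every other action earns at most $(1-\eta)\mu_Q\le\mu_Q-\rho$.
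\end{proof}

\section{Proof of Theorem~\ref{thm:subexp}}

Let $M=\lceil1/\eps\rceil$ and $G=\{0,1/M,\dots,1\}$. Rounding up an action with nonnegative margin costs at most $2\eps$. It therefore suffices to estimate $F$ within $\eps$ on all of $G^d$ and then maximize the estimated reward. Set
\[
J=\lceil\log_2(3/\eps)\rceil,\qquad r=36J^2\lceil d^{1/3}\rceil,\qquad L=\frac{r^2}{9J^2},\qquad\tau=\frac{2^{-J}}{J(12d)^r}.
\]
Then $L\ge4r$ and $Lr\ge24d$. Let $\cU$ be the set of points of $G^d$ with at most $r$ coordinates below $1$, so that $|\cU|\le(2dM)^r$.

\paragraph{What One Bit Can Estimate}
For $x\in G^d$, let $e_x(v)=\1\{v\preceq x\}$. These functions are linearly independent. For $f=\sum_xf_xe_x$, put $\|f\|=\sum_x|f_x|$. This norm is submultiplicative, because $e_xe_y=e_{x\wedge y}$. Play $x$ with probability $|f_x|/\|f\|$ and multiply the feedback by $\|f\|\operatorname{sign}(f_x)$. The result is an unbiased estimate of $\E f=\E f(V)$. Hence $\lceil2\|f\|^2\tau^{-2}\log(2/\delta')\rceil$ rounds estimate $\E f$ within $\tau$, with probability at least $1-\delta'$.

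For $z\in G$, let $b_{i,z}(v)=\1\{v_i>z\}$, which has norm at most $2$. Let $s_y=\sum_ib_{i,y_i}$ count the rejections of $y$.

\paragraph{A Cutoff and a Polynomial}
With $\mathsf T_r$ the Chebyshev polynomial of degree $r$, define for $s\in\N$
\[
\phi(s)=\Pr\bigl(\Bin(s,4r/L)\le r\bigr),\qquad p(s)=\frac{\mathsf T_r(1+(1-s)/L)}{\mathsf T_r(1+1/L)} .
\]
The function $\phi$ is nonincreasing. Markov's inequality, applied to the binomial variable $X$ and to $2^{-X}$, gives $1-\phi(s)\le4s/L$ and $\phi(s)\le2^re^{-2rs/L}$.

We have $p(0)=1$ and $\mathsf T_r(1+1/L)\ge\frac12(1+L^{-1/2})^r\ge2^{3J-1}\ge J2^J$. The numerator of $p(s)$ has modulus at most $1$ for $1\le s\le2L+1$, and at most $(2s/L)^r$ for larger $s$. Since $4te^{-2t}\le1$ for all $t$, we get $\phi(s)|p(s)|\le2^{-J}/J$ for all $s\ge1$. If $c\preceq y$, then $s_c\ge s_y$, and so
\begin{equation}\label{eq:approx}
\bigl|\phi(s_c)\,(p(s_y)-e_y)\bigr|\le2^{-J}/J\qquad\text{pointwise.}
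\end{equation}

Both factors have controlled norm. Let $U\subseteq[d]$ contain each agent independently with probability $4r/L$. Then
\[
\phi(s_c)=\E_U\sum_{B\subseteq U,\,|B|\le r}\ \prod_{i\in B}b_{i,c_i}\prod_{i\in U\setminus B}(1-b_{i,c_i}).
\]
The last product is a single function $e_x$. Thus $\|\phi(s_c)\|\le(2d+1)^r$ and $\|1-\phi(s_c)\|\le(4d)^r$. The absolute values of the coefficients of $\mathsf T_r$ sum to at most $3^r$, and $\|1+(1-s_y)/L\|\le4d$. So $p(s_y)$ is a combination of the functions $e_x$ with $x\in\cU$, of norm at most $(12d)^r$.

\paragraph{The Queries}
We build a tree of depth $J$ whose nodes are functions $W$ with values in $[0,1]$. The root is $W=1$. For each node $W$ of depth $j<J$ and each $u\in\cU$, do the following.
\begin{enumerate}
\item Estimate $\E[We_ub_{i,z}]$ within $\tau$, for all $i\in[d]$ and $z\in G$. Let $c_i$ be the least $z$ whose estimate is at most $2^{1-j}/r$, or $1$ if there is none. This defines $c=c(W,u)\in G^d$.
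\item Estimate $\E[We_u\phi(s_c)e_x]$ within $\tau$, for all $x\in\cU$.
\item Create the child $W'=We_u(1-\phi(s_c))$.
\end{enumerate}
There are $(2dM)^{O(rJ)}$ estimates, and each concerns a function of norm at most $2(4d)^{rJ}$. Hence $(2dM)^{O(rJ)}\log(1/\delta)$ rounds make all of them accurate with probability at least $1-\delta$. This is the number of rounds claimed. Assume from now on that all estimates are accurate.

Since $\tau\le2^{-j}/r$, we have $\E[We_ub_{i,c_i}]\le3\cdot2^{-j}/r$ for every $i$. Therefore
\[
\E W'\le\frac4L\,\E[We_us_c]\le\frac{12d}{Lr}\,2^{-j}\le2^{-j-1}.
\]
Thus every node of depth $j$ satisfies $\E W\le2^{-j}$.

\paragraph{The Estimate}
Fix $y\in G^d$ and a node $W$ of depth $j<J$. We claim that some $u\in\cU$ satisfies $c(W,u)\preceq y\preceq u$. Start from $u=(1,\dots,1)$. While some $i$ has $\E[We_ub_{i,y_i}]>2^{-j}/r$, set $u_i=y_i$. Each step lowers $\E[We_u]$ by more than $2^{-j}/r$, so there are fewer than $r$ steps. At the end, every $y_i$ passes the test that defines $c_i$, which proves the claim. The learner can find such a $u$ by inspecting the tree.

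Following these choices from the root gives a path $W_0,\dots,W_J$, with $c^j\preceq y\preceq u^j$ for $j<J$. Since $e_y=e_{u^j}e_y$, we have $W_je_y=W_je_{u^j}\phi(s_{c^j})e_y+W_{j+1}e_y$. Summing over $j$,
\[
F(y)=\sum_{j<J}\E\bigl[W_je_{u^j}\phi(s_{c^j})\,e_y\bigr]+\E[W_Je_y].
\]
To define $\widehat F(y)$, drop the last term, replace $e_y$ by $p(s_y)$ in the sum, expand $p(s_y)$ over $\cU$, and substitute the stored estimates. Dropping the last term costs at most $2^{-J}$. The replacement costs at most $2^{-J}$ by~\eqref{eq:approx}. The substitution costs at most $J(12d)^r\tau=2^{-J}$. Hence $|\widehat F(y)-F(y)|\le3\cdot2^{-J}\le\eps$.\qed

\end{document}
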